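\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amsmath,amssymb}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\renewcommand{\d}{{\rm d}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\Ig}{\mathcal I^{\flat}_g}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
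\newcommand{\fr}{\hfill$\blacksquare$}

\title[]{A short proof of the P\'olya-Szeg\H{o} rearrangement inequality \\ in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the P\'olya-Szeg\H{o} inequality of Nobili and Violo for Sobolev functions on arbitrary metric measure spaces. We test the rearrangement against a smooth function. One estimate, obtained from H\"older's inequality and Fatou's lemma, then gives both absolute continuity and the energy bound. No coarea formula is invoked and the distribution function is never differentiated.

The isoperimetric inequality is needed only on the superlevel sets. We show by an example that, for functions taking negative values, the localized assumption in the original statement has to be read so as to include these sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
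\tableofcontents

\section{Introduction}

The principle that an isoperimetric inequality makes the Dirichlet energy decrease under rearrangement goes back to Faber and Krahn, and was developed systematically by P\'olya and Szeg\H{o} \cite{PS51}. For Sobolev functions the delicate point is the set where the gradient vanishes, since there the distribution function may acquire jumps or a Cantor part. This was analyzed in the Euclidean space by Brothers and Ziemer \cite{BZ88} and by Cianchi and Fusco \cite{CF02}. In the non-smooth setting, Mart\'in and Milman \cite{MM10,MM11} treated Lipschitz functions on metric probability spaces, and Mondino and Semola \cite{MS20} treated spaces with Ricci curvature bounded below. Nobili and Violo \cite[Theorem 1.1]{NV25} then obtained the inequality for Sobolev functions on arbitrary metric measure spaces.

The aim of this note is to prove the latter result by an argument in which the critical set plays no role.

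\subsection{The P\'olya-Szeg\H{o} inequality in metric spaces}\label{sec:statement}
Fix a metric measure space $\Xdm$ and a non-empty open set $\Omega\subset\X$. The target of the rearrangement is an open interval $I\subset\R$ with a measure $\omega=g\,\d x$, where $g\colon I\to(0,\infty)$ is continuous and
\[
F(x)\coloneqq\omega\big(I\cap(-\infty,x)\big)<\infty\quad\forall\,x\in I,\qquad\qquad \mm(\Omega)\le\omega(I).
\]
Thus $F$ is an increasing homeomorphism of $I$ onto $(0,\omega(I))$. The associated profile is $\Ig\coloneqq g\circ F^{-1}$, with $\Ig(0)\coloneqq0$.

Let $u\colon\Omega\to\R$ be a Borel function such that $\mu(t)\coloneqq\mm(\{u>t\})$ is finite for every $t>\essinf u$. Its \emph{decreasing rearrangement} with respect to $\omega$ is
\begin{equation}\label{eq:def}
u^*(x)\coloneqq\inf\{t>\essinf u\colon \mu(t)<F(x)\},\qquad x\in\Omega^*\coloneqq\{x\in I\colon F(x)<\mm(\Omega)\}.
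\end{equation}
We write $J\coloneqq(\essinf u,\esssup u)$, and refer to Section \ref{sec:calculus} for the remaining notation.

\begin{theorem}\label{thm:main}
Let $\Omega$, $\omega$ and $u$ be as above, with $u\in W^{1,p}_{loc}(\Omega)$ for some $p\in(1,\infty)$. Assume that, for some ${\sf C}>0$,
\begin{equation}\label{eq:isop}
\Per(\{u>t\},\Omega)\ge{\sf C}\cdot\Ig(\mu(t)),\qquad\text{for a.e.\ }t\in J.
\end{equation}
Then
\begin{equation}\label{eq:PS}
\int_\Omega|Du|_p^p\,\d\mm\ge{\sf C}^p\int_{\Omega^*}|(u^*)'|^p\,\d\omega,
\end{equation}
and $u^*$ is locally absolutely continuous in $\Omega^*$ whenever the left-hand side is finite.
\end{theorem}

In \cite[Theorem 1.1]{NV25} the same conclusions are stated under the assumption
\begin{equation}\label{eq:isop NV}
\Per(E,\Omega)\ge{\sf C}\cdot\Ig(\mm(E)),\qquad\forall\,E\subset(\supp(u))^\eps\cap\Omega,\quad\mm(E)<\infty,
\end{equation}
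where $(\cdot)^\eps$ is the $\eps$-neighborhood and $\eps>0$. This is applied there to superlevel sets. It implies \eqref{eq:isop} if $u\ge0$, and also if $(\supp(u))^\eps$ covers $\Omega$ up to a null set. It implies \eqref{eq:isop} for every $u$ if the isoperimetric inequality is assumed throughout $\Omega$, or if $\supp(u)$ is read as the closure of $\{u>\essinf u\}$.

With the usual notion of support one case is left: $u$ takes negative values and $\Omega\setminus(\supp(u))^\eps$ has positive measure. In that case \eqref{eq:isop NV} says nothing about the sets $\{u>t\}$ with $t<0$, and the literal statement is false, see Remark \ref{rem:example}. Apart from this necessary correction, Theorem \ref{thm:main} contains \cite[Theorem 1.1]{NV25} in full.

As a by-product we obtain that equality in \eqref{eq:PS} forces equality in \eqref{eq:isop}, without the additional regularity of $u$ assumed in \cite[Theorem 4.2]{NV25}, see Proposition \ref{prop:equality}. We do not discuss the radiality results and the BV theory of \cite{NV25}.

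\subsection{Comparison with earlier proofs}
The proof in \cite{NV25} first deals with functions satisfying a regularity assumption. It uses precise representatives, a refined coarea formula, a formula for $\mu'$ in the spirit of \cite{CF02} and a separate lemma for absolute continuity. The general case follows from the density of continuous Sobolev functions \cite{EP24} and a compactness argument.

The shortest earlier route that we know of is Talenti's truncation argument \cite{Talenti94}, see also \cite[Section 2]{MMP07}. Its metric version \cite[Theorem 1]{MM11}, stated for Lipschitz functions on probability spaces, is the work closest to ours. That route has four stages:
\begin{itemize}
\item[--] the increments of $u^*$ are bounded through a coarea or capacitary inequality;
\item[--] absolute continuity is checked on finite families of intervals;
\item[--] both $u^*$ and $x\mapsto\int_{\{u>u^*(x)\}}|Du|_p^p\,\d\mm$ are differentiated almost everywhere and compared;
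\item[--] the resulting pointwise inequality is integrated back.
\end{itemize}
We replace them with the single estimate
\begin{equation}\label{eq:dual}
{\sf C}\,\Big|\int_{\Omega^*}u^*\phi'\,\d x\Big|\le\|Du\|_{L^p(\Omega)}\,\|\phi/g\|_{L^{p'}(\omega)},\qquad\forall\,\phi\in C^1_c(\Omega^*),
\end{equation}
where $p'=p/(p-1)$. By duality, it contains both conclusions of Theorem \ref{thm:main}. To prove it, we apply H\"older's inequality on the slab $\{t<u\le t+h\}$, evaluate the test function on the corresponding slab of $u^*$, and integrate in $t$. The slabs cover each point for a set of levels of length exactly $h$, whether or not the point is critical, so there are no cases to distinguish.

The ingredients are classical. H\"older's inequality on thin slabs belongs to the method of Maz'ya and Talenti, see \cite{Talenti76}. Averaging over the levels with Fatou's lemma is the usual way to prove the coarea inequality, see \cite{BH97}. The duality criterion for Sobolev functions can be found in \cite[Proposition 8.3]{Brezis}. One can also view \eqref{eq:dual} as a dual form of the idea that $|(u^*)'|$ is controlled by averages of the gradient over level sets, familiar from Gaussian symmetrization \cite{Ehrhard84} and from the relative rearrangement \cite{Rakotoson08}. Our contribution is to combine these ingredients so that the four stages above are no longer needed.

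\section{Preliminaries: calculus and rearrangements}\label{sec:calculus}

\subsection{Sobolev functions and perimeter}
Throughout, $(\X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure with full support which is finite on bounded sets. We denote by $\lip f$ the local Lipschitz constant of $f$.

A function $f\in L^p(\X)$ belongs to $W^{1,p}(\X)$ if it is the $L^p$-limit of Lipschitz functions $f_n$ with $\lip f_n$ bounded in $L^p(\X)$. Its minimal $p$-weak upper gradient is denoted by $|Df|_p$. By $u\in W^{1,p}_{loc}(\Omega)$ we mean that each point of $\Omega$ has a neighborhood on which $u$ agrees a.e.\ with some $f\in W^{1,p}(\X)$. There we set $|Du|_p\coloneqq|Df|_p$, which is well defined by locality. This includes the class defined through cut-off functions in \cite{NV25}. We abbreviate $\|Du\|_{L^p(A)}\coloneqq\||Du|_p\|_{L^p(A)}$.

We use two basic facts, for which we refer to \cite{AGS13,GP20}:
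\begin{itemize}
\item[{\rm i)}] for $f\in W^{1,p}(\X)$ there are $f_n\in\Lip(\X)$ with $f_n\to f$ and $\lip f_n\to|Df|_p$ in $L^p(\X)$;
\item[{\rm ii)}] (chain rule) for $u\in W^{1,p}_{loc}(\Omega)$, $t\in\R$ and $h>0$, the truncation $v=\min\{1,(u-t)^+/h\}$ belongs to $W^{1,p}_{loc}(\Omega)$ and $|Dv|_p=h^{-1}\chi_{\{t<u\le t+h\}}|Du|_p$ a.e.
\end{itemize}

Following \cite{Miranda03,AD14}, the perimeter of a Borel set $E\subset\Omega$ is
\[
\Per(E,\Omega)\coloneqq\inf\Big\{\liminf_{n\to\infty}\int_\Omega\lip f_n\,\d\mm\colon f_n\in\Lip_{loc}(\Omega),\ f_n\to\chi_E\text{ in }L^1_{loc}(\Omega)\Big\}.
\]
It is well known that Sobolev functions can be used as competitors in this definition. For completeness, we derive this from i) in Appendix \ref{app}.

\begin{lemma}\label{lem:lsc}
If $v_n\in W^{1,p}_{loc}(\Omega)$ and $v_n\to\chi_E$ in $L^1(\Omega)$, then $\Per(E,\Omega)\le\liminf_n\int_\Omega|Dv_n|_p\,\d\mm$.
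\end{lemma}

\subsection{Decreasing rearrangement}
The function $\mu$ is non-increasing and right-continuous. It tends to $0$ at $+\infty$ and, if $\essinf u=-\infty$, it tends to $\mm(\Omega)$ at $-\infty$. Hence $u^*$ is finite and non-increasing, with $\essinf u\le u^*\le\esssup u$.

For $t\in J$ we have $0<\mu(t)<\mm(\Omega)$, so we can set
\[
r_t\coloneqq F^{-1}(\mu(t))\in\Omega^*.
\]
The map $t\mapsto r_t$ is non-increasing and right-continuous, and $\Ig(\mu(t))=g(r_t)$. Moreover, for $t\in J$ and $x\in\Omega^*$,
\begin{equation}\label{eq:level}
u^*(x)>t\quad\text{if }x<r_t,\qquad\qquad u^*(x)\le t\quad\text{if }x>r_t.
\end{equation}
Indeed, if $F(x)<\mu(t)$, then $F(x)<\mu(s)$ for some $s>t$, and so $u^*(x)\ge s$. The second assertion is immediate from \eqref{eq:def}.

\section{P\'olya-Szeg\H{o} inequality: proof and remarks}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
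We may assume that $\|Du\|_{L^p(\Omega)}<\infty$. Below, $h$ runs through the sequence $1/n$, $n\in\N$. For $t\in\R$ set
\[
A_{t,h}\coloneqq\{t<u\le t+h\},\qquad A^*_{t,h}\coloneqq\{t<u^*\le t+h\},\qquad P(t)\coloneqq\liminf_{h\to0}\frac1h\int_{A_{t,h}}|Du|_p\,\d\mm.
\]
For $t\in J$ the truncations $\min\{1,(u-t)^+/h\}$ converge to $\chi_{\{u>t\}}$ in $L^1(\Omega)$, because $\mu(t)<\infty$. Thus \eqref{eq:isop}, Lemma \ref{lem:lsc} and the chain rule give
\begin{equation}\label{eq:P}
{\sf C}\,g(r_t)\le\Per(\{u>t\},\Omega)\le P(t),\qquad\text{for a.e.\ }t\in J.
\end{equation}

\smallskip
\noindent{\sc Key estimate}. We claim that, for every non-negative $\zeta\in C_c(\Omega^*)$,
\begin{equation}\label{eq:key}
\int_J\zeta(r_t)P(t)\,\d t\le\|Du\|_{L^p(\Omega)}\|\zeta\|_{L^{p'}(\omega)}.
\end{equation}
Let $t,t+h\in J$. By \eqref{eq:level}, $A^*_{t,h}$ is the interval $[r_{t+h},r_t]$ up to its endpoints, so that $\omega(A^*_{t,h})=\mu(t)-\mu(t+h)=\mm(A_{t,h})$. H\"older's inequality then yields
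\[
\Big(\min_{[r_{t+h},r_t]}\zeta\Big)\int_{A_{t,h}}|Du|_p\,\d\mm\le\|Du\|_{L^p(A_{t,h})}\|\zeta\|_{L^{p'}(A^*_{t,h};\omega)}.
\]
The minimum tends to $\zeta(r_t)$ as $h\to0$. We divide by $h$, take the lower limit and integrate over $J$. By Fatou's lemma and H\"older's inequality in $t$,
\[
\int_J\zeta(r_t)P(t)\,\d t\le\liminf_{h\to0}\Big(\frac1h\int_\R\int_{A_{t,h}}|Du|_p^p\,\d\mm\,\d t\Big)^{\frac1p}\Big(\frac1h\int_\R\int_{A^*_{t,h}}\zeta^{p'}\,\d\omega\,\d t\Big)^{\frac1{p'}}.
\]
A point $y\in\Omega$ lies in $A_{t,h}$ exactly when $t\in[u(y)-h,u(y))$, an interval of length $h$, and the same holds for $u^*$. By Fubini's theorem the two factors equal $\|Du\|_{L^p(\Omega)}$ and $\|\zeta\|_{L^{p'}(\omega)}$ for every $h$. This proves \eqref{eq:key}.

\smallskip
\noindent{\sc Duality}. Let $\phi\in C^1_c(\Omega^*)$ be supported in $[a,b]\subset\Omega^*$. On $[a,b]$ we have $u^*=u^*(b)+\int_{u^*(b)}^{u^*(a)}\chi_{\{u^*>t\}}\,\d t$. Hence, by Fubini's theorem and \eqref{eq:level},
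\begin{equation}\label{eq:cake}
\int_{\Omega^*}u^*\phi'\,\d x=\int_{u^*(b)}^{u^*(a)}\phi(r_t)\,\d t=\int_J\phi(r_t)\,\d t.
\end{equation}
The last equality holds because $r_t\notin(a,b)$ when $t\notin[u^*(b),u^*(a)]$. Combining \eqref{eq:cake}, \eqref{eq:P} and \eqref{eq:key} with $\zeta=|\phi|/g$, we obtain \eqref{eq:dual}:
\[
{\sf C}\,\Big|\int_{\Omega^*}u^*\phi'\,\d x\Big|\le\int_J\zeta(r_t)\,{\sf C}\,g(r_t)\,\d t\le\int_J\zeta(r_t)P(t)\,\d t\le\|Du\|_{L^p(\Omega)}\|\phi/g\|_{L^{p'}(\omega)}.
\]
By the Hahn-Banach and Riesz theorems there is $w\in L^p(\Omega^*;\omega)$ such that
\[
{\sf C}\|w\|_{L^p(\omega)}\le\|Du\|_{L^p(\Omega)},\qquad\int_{\Omega^*}u^*\phi'\,\d x=\int_{\Omega^*}w\,\frac\phi g\,\d\omega=\int_{\Omega^*}w\phi\,\d x\quad\forall\,\phi\in C^1_c(\Omega^*).
\]
Since $g$ is positive and continuous, $w$ is locally Lebesgue integrable. Therefore $u^*$ agrees a.e.\ with a locally absolutely continuous function whose derivative is $-w$. As $u^*$ is monotone and $\Omega^*$ is an open interval, the two functions agree everywhere. This proves both conclusions.
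\end{proof}

\subsection{Equality case and the localized assumption}
The estimate \eqref{eq:key} does not depend on \eqref{eq:isop}, so it also detects the equality case.

\begin{proposition}\label{prop:equality}
Under the assumptions of Theorem \ref{thm:main}, suppose that equality holds in \eqref{eq:PS} with both sides finite. Then equality holds in \eqref{eq:isop} for a.e.\ $t\in J$.
\end{proposition}

\begin{proof}
We push measures on $J$ forward by the map $t\mapsto r_t$. By \eqref{eq:key} and duality, the image of $P(t)\,\d t$ is $W\omega$ for some $W$ with $\|W\|_{L^p(\omega)}\le\|Du\|_{L^p(\Omega)}$. By \eqref{eq:cake}, the image of ${\sf C}g(r_t)\,\d t$ is ${\sf C}|(u^*)'|\,\omega$. Hence \eqref{eq:P} gives $W\ge{\sf C}|(u^*)'|$, and equality in \eqref{eq:PS} forces $W={\sf C}|(u^*)'|$ a.e. The non-negative measure $(P(t)-{\sf C}g(r_t))\,\d t$ thus has zero image, and so it vanishes. We conclude by \eqref{eq:P}.
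\end{proof}

\begin{remark}\label{rem:example}
With the usual notion of support, \eqref{eq:isop NV} does not imply \eqref{eq:PS} for functions taking negative values. Let $\X=\R$ with the Lebesgue measure, and take
\[
\Omega=(0,1),\qquad u(x)=\min\{0,\tfrac34-x\},\qquad I=(0,\infty),\qquad g(x)=\max\{1,2x\}.
\]
Let $\eps=\frac14$ and ${\sf C}=1$. A Borel set $E\subset(\supp(u))^\eps\cap\Omega$ of positive measure lies in $[\frac12,1)$, so $\Per(E,\Omega)\ge1=\Ig(\mm(E))$. Thus \eqref{eq:isop NV} holds. On the other hand $u^*=u\circ F$, and $g>1$ where $F>\frac12$. Therefore
\[
\int_{\Omega^*}|(u^*)'|^p\,\d\omega=\int_{\{3/4<F<1\}}g^p\,\d\omega>\frac14=\int_\Omega|Du|_p^p\,\d\mm,
\]
and \eqref{eq:PS} fails.\fr
\end{remark}

\appendix

\section{Sobolev competitors for the perimeter}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:lsc}]
Let $v\in W^{1,p}_{loc}(\Omega)$ and $\delta>0$. It suffices to find $f\in\Lip_{loc}(\Omega)$ with
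\begin{equation}\label{eq:approx}
\|f-v\|_{L^1(\Omega)}\le\delta,\qquad\int_\Omega\lip f\,\d\mm\le\int_\Omega|Dv|_p\,\d\mm+\delta,
\end{equation}
and to apply this with $v=v_n$ and $\delta=1/n$. We use the usual partition of unity argument.

Cover $\Omega$ by open balls $B_i$, $i\ge1$, such that each doubled ball $2B_i$ lies in $\Omega$ and $v$ agrees a.e.\ on $2B_i$ with an element of $W^{1,p}(\X)$. Choose Lipschitz functions $\theta_i\colon\X\to[0,1]$, equal to $1$ on $B_i$ and supported in $2B_i$. The functions $\eta_i\coloneqq\theta_i\prod_{j<i}(1-\theta_j)$ are Lipschitz, sum to $1$ on $\Omega$, and vanish on $B_k$ when $i>k$. Since $\mm(2B_i)<\infty$, fact i) in Section \ref{sec:calculus} provides $f_i\in\Lip(\X)$ with
\[
\int_{2B_i}\Big((1+\Lip(\eta_i))\,|f_i-v|+\big|\lip f_i-|Dv|_p\big|\Big)\,\d\mm\le2^{-i}\delta.
\]
Then $f\coloneqq\sum_i\eta_if_i$ is locally Lipschitz in $\Omega$ and satisfies the first bound in \eqref{eq:approx}. For each $x\in\Omega$, the Leibniz rule applied to $f-v(x)=\sum_i\eta_i\,(f_i-v(x))$ gives
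\[
\lip f(x)\le\sum_{i\colon x\in2B_i}\Big(\eta_i(x)\lip f_i(x)+\Lip(\eta_i)\,|f_i(x)-v(x)|\Big).
\]
Integrating over $\Omega$ gives the second bound.
\end{proof}

\end{document}
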